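# Exact roughening exponents for spontaneous imbibition in pore networks of finite cross-section

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the imbibition front broadens in random networks of elongated pores with a finite cross-section, for the full dynamics of advancing, retracting and arrested menisci. Scaling theory predicts a roughening exponent $\beta=1/2$ for every geometry. We prove that instead $\beta=\alpha M/[2(\alpha M+1)]$, where $M$ is the size of the smallest cut through the network and $\alpha$ describes the radius distribution near its upper end. For the square lattice with $N_x$ nodes per row and uniformly distributed radii this gives $\beta=N_x/(2N_x+1)$. Arrest times at height $H$ have a power-law tail with exponent $1/M$, which ends far below $H^2$. A front extent proportional to the height is recovered when the lateral size grows at least logarithmically with the height.

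---

A wetting liquid that is drawn into a porous solid rises as $t^{1/2}$ [1], while disorder broadens its front to a width $w\sim t^\beta$. The exponent $\beta$ is used to sort imbibition processes into universality classes [2]. In media with short pores an effective surface tension keeps it small. In nanoporous Vycor glass, whose pores are long, Gruener *et al.* measured $\beta=0.46\pm0.01$ [3]. Their simulations of a pore network model, of a type introduced in Ref. [4], gave $\beta=0.45\pm0.02$ on lattices with 4 to 32 nodes per row.

Sadjadi and Rieger traced this fast broadening to the arrest of menisci in wide pores [5]. Replacing the pressure at the front by the mean Laplace pressure, they concluded that arrest times at height $H$ scale as $H^2$ and that $\beta=1/2$, whatever the geometry of the network. They tested this on long lattices with 8 and 16 nodes per row. Later work confirmed the arrest mechanism at a single junction [6], added an effective tension in a simplified lattice model [7], and related front shapes to pore size distributions [8]. To our knowledge, the exponents have not been derived from the network equations themselves.

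In this letter we give such a derivation for networks of any finite cross-section, which include the lattices simulated in Refs. [3,5]. The exponents depend on the geometry and on the disorder, and they reach the values of Ref. [5] only as the cross-section tends to infinity.

The mechanism is as follows. Suppose that a fraction $\varepsilon^\alpha$ of the pores has a Laplace suction within $\varepsilon$ of the smallest possible value, and that $M$ pores suffice to cut the network. The worst bottleneck within a distance $z$ then has $\varepsilon\sim z^{-1/\alpha M}$. While the liquid waits there, it fills the narrower pores behind it. The wider ones are released by the viscous pressure drop, which is of order $z/H$ at a distance $z$ behind the front. The two scales meet at $z\sim\omega$, where

$$\omega=H^{\alpha M/(\alpha M+1)} .\tag{1}$$

This balance is borrowed from gradient percolation [9] and its viscous versions [10], with $\alpha M$ in place of the correlation length exponent. It is only heuristic, because the pressure fluctuates, many menisci move at once, and retracting menisci feed liquid back into the network. The proof below accounts for all three effects.

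We consider a stack of identical *slices* $y=0,1,2,\dots$, each a finite connected graph of cylindrical pores of length $L$. Slice $y$ has two disjoint sets of nodes, the *layers* $y$ and $y+1$, and shares only these with other slices. The height of a node is the index of the highest slice containing it. We assume that $M\ge2$ pore-disjoint paths run through the whole stack, and that each slice contains $M$ pores, its *cut*, which separate its two layers. In the laterally periodic tilted square lattice of Refs. [3,5], a slice is a zigzag ring and $M=2N_x$. Three-dimensional rods are covered as well.

The radii $r_e\in[r_{\min},r_{\max}]$, with $r_{\min}>0$, are independent and identically distributed. Let $\sigma$ be the surface tension and $s_0=2\sigma/r_{\max}$. We assign to pore $e$ the *level* $\xi_e=2\sigma/r_e-s_0\ge0$, and to a node with pressure $P_i$ the excess suction $u_i=-P_i-s_0$. In units where $\xi\le1$ we assume

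$${\rm Prob}(\xi\le\varepsilon)\asymp\varepsilon^\alpha\qquad(0<\varepsilon\le1)\tag{2}$$

for some $\alpha\ge1$. Uniformly distributed radii have $\alpha=1$. Here $X\asymp Y$ means $cY\le X\le CY$. The positive constants $c,C$ depend only on the model and may change from line to line. Integer parts are omitted.

The dynamics is that of Ref. [5]. Layer 0 touches the reservoir, so $u=-s_0$ there. Any other node is wet once it is an end of a full pore. A pore that is not full has a meniscus $m$ at each wet end $i$. The liquid behind $m$ occupies a fraction $\ell_m\ge\delta$ of the pore, starting from $\ell_m=\delta<1/2$. With Poiseuille conductances $k=\pi r^4/8\eta L$, the flux into $m$ is

$$q_m=k_m(\xi_m-u_i)/\ell_m ,\tag{3}$$

except that $m$ is arrested, $q_m=0$, when $\ell_m=\delta$ and $u_i\ge\xi_m$. At wet nodes outside layer 0, volume conservation reads

$$(\mathcal Lu)_i:=\sum_{j:\ ij\ {\rm full}}k_{ij}(u_i-u_j)=\sum_{m\ {\rm at}\ i}q_m .\tag{4}$$

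The volume $V_m=\pi r_m^2L(\ell_m-\delta)\ge0$ obeys $\dot V_m=q_m$. A pore becomes full when a meniscus reaches its far end or meets another one, and $V_m$ then keeps its final value. Every full pore has received a volume of at least $c$. By Eq. (4), $u_i$ is a weighted average of the neighboring $u_j$ and the levels of its non-arrested menisci, with weights between $c$ and $C$. In particular $-s_0\le u\le1$.

Let $h(t)$ be the highest layer containing a wet node, $T_y$ the time at which $h$ reaches $y$, and $b(t)$ the lowest slice that is not full. Both $h$ and $b$ are non-decreasing. The *extent* of the front is $W=h-b$. Its *width* $w\le C(W+1)$ is the standard deviation of the meniscus heights, as in Refs. [3,5]. Since slices are connected, each wet node of a non-full slice is joined by at most $C$ full pores to a meniscus of that slice.

We prove three statements, valid for every solution of these equations.

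**(A)** For every realization of the radii, $b\asymp h\asymp t^{1/2}$ at large times.

**(B)** At time $T_H$, for all sufficiently large $A$,

$${\rm Prob}(W>A\omega)\le Ce^{-cA^{1/3}},\tag{5}$$

$$\limsup_{H\to\infty}{\rm Prob}(w<c\,\omega/A^4)\le C/A .\tag{6}$$

Thus $w$ is of order $\omega$, both typically and on average. Since $T_H\asymp H^2$,

$$\boxed{\ \beta=\frac{\alpha M}{2(\alpha M+1)}\ }\tag{7}$$

By Eq. (5) and the Borel–Cantelli lemma, almost surely $w(t)\le Ct^\beta\ln^3t$ at all large times. The ratio $w/h$, predicted in Ref. [5] to approach a positive constant, therefore tends to zero.

**(C)** Let $e$ be a pore of slice $H$ with an end in layer $H$. Counting from the appearance of its first meniscus, let $\tau$ be the time until a meniscus in $e$ first moves, and $\tau'\ge\tau$ the time until $e$ is full. For large $H$ and $\omega^{1-1/M}\ln^5H\le d\le c\,\omega$,

$${\rm Prob}(\tau>Hd)\asymp{\rm Prob}(\tau'>Hd)\asymp d^{-1/M}.\tag{8}$$

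Moreover, $\tau'\le CH\omega\ln^3H$ with probability at least $1-H^{-2}$. The means of $\tau$ and $\tau'$ lie between $cH\omega^{1-1/M}$ and $CH\omega^{1-1/M}\ln^5H$. For $\alpha=1$ the cutoff is thus $H^{2-1/(M+1)}$ and the mean is $H^{2-2/(M+1)}$, up to logarithms.

The proof has nine steps. It uses the maximum principle and elementary facts about resistor networks [11].

**1)** *Pressure bounds.* Let $Q=\sum_mq_m$ be the total influx and take $-s_0\le a<0$. The flux $Q$ leaves the set $\{u\le a\}$ through full pores and into menisci. All these contributions are non-negative because $\xi\ge0$, so none exceeds $Q$. Hence $\min(u,0)$ changes by at most $CQ$ along a full pore, and $u\ge-CQ$ at every node that carries a meniscus.

Following full pores to a meniscus of slice $b$ gives, for a wet node $i$ in slice $y\le b$,

$$u_i\ge-CQ\,[1+(b-y)_+].\tag{9}$$

The minimum principle extends Eq. (9) to $y>b$. Applied to layer 0, it gives $Q\ge c/(1+b)$. Conversely, $u\le1$ on layer $b$, and $b$ slices in series have conductance at most $C/b$. So $Q\le C/b$.

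**2)** *A volume inequality and statement* (A). Let $f(u)=(a-u)_+$, and let $\zeta$ be a function on the nodes that vanishes on layer 0. Put

$$F=\sum_mV_m\,f(\xi_m)\,\zeta_{i(m)}^2 ,$$

where $i(m)$ is the node of $m$. A nonzero $q_m$ has the sign of $\xi_m-u_i$, so $q_mf(\xi_m)\le q_mf(u_i)$. With $f_i=f(u_i)$, Eq. (4) gives a discrete Caccioppoli inequality:

$$\dot F\le\sum_{ij\ {\rm full}}k_{ij}(u_i-u_j)(f_i\zeta_i^2-f_j\zeta_j^2)\le\sum_{ij\ {\rm full}}k_{ij}f_if_j(\zeta_i-\zeta_j)^2 .\tag{10}$$

For $f_i,f_j>0$ the two summands differ by $k_{ij}(f_i\zeta_i-f_j\zeta_j)^2$. Otherwise the first is non-positive and the second vanishes.

Choose $a=2$ and $\zeta=\min(y/H,1)$, so that $\dot F\le C/H$. At time $T_H$ each slice below $H$ contains a full pore, so $F\ge cH$. Hence $T_H\ge cH^2$.

On the other hand, $\int_0^tQ\,dt'\le C(1+h)$ and $Q\ge c/(1+b)$, so $t\le C(1+h)(1+b)$. As $t\ge T_h\ge ch^2$, we obtain (A). It follows that, for large $h$,

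$$Q\asymp1/h .\tag{11}$$

**3)** *A comparison principle that allows for retraction.* Let $U$ be a set of nodes outside layer 0. Let $g_i(t)$ be defined on the wet nodes of $U$ and on their neighbors across full pores. Suppose that $g_i$ changes only when pores become full, and never increases. Suppose also that, up to some time, $u\ge g$ on those neighbors that lie outside $U$, and

$$(\mathcal Lg)_i\le\sum_{m\ {\rm at}\ i}k_m(\xi_m-g_i)_+\qquad\text{for all wet }i\in U.\tag{12}$$

*Then, up to that time, no meniscus at a node $i\in U$ with $\xi_m<g_i$ has moved.*

Let $S$ be the set of these menisci, and let $R=\{i\in U\text{ wet}:u_i<g_i\}$. In the sum of $\mathcal L(u-g)$ over $R$ only pores leaving $R$ contribute, so the sum is non-positive. By Eqs. (4) and (12),

$$\sum_{m\ {\rm at}\ R}q_m\le\sum_{m\ {\rm at}\ R}k_m(\xi_m-g_{i(m)})_+ .$$

A meniscus at $R$ that is not in $S$ has $q_m\ge k_m(\xi_m-g_i)\ge0$. The menisci of $S$ at $R$ therefore have non-positive total flux. Those of $S$ outside $R$ have $u_i>\xi_m$, and so $q_m\le0$.

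Thus $\sum_{m\in S}q_m\le0$. Menisci join $S$ only when they are created, with $V_m=0$. Since all $V_m\ge0$, the sum $\sum_{m\in S}V_m$ stays zero.

**4)** *Bottlenecks force filling.* There is a constant $\theta>0$ with the following property.

*Let $\varepsilon\ge C/y$. If all levels in slice $y$ exceed $\varepsilon$, and all levels in the cut of a slice $y'\ge y+2$ are below $\theta\varepsilon$, then slice $y$ is full at time $T_{y'+1}$.*

While slice $y$ has a wet node but is not full, we have $b\le y\le h$. Equations (9) and (11) then give $u'=u+C/y\ge0$ on slice $y$ and its two neighbors. Each $u'_i$ in slice $y$ is thus a weighted average of non-negative numbers. Hence $u'_i\ge cu'_j$ for each neighbor $j$ across a full pore. Likewise $u'_i\ge c\xi_m$ for each meniscus at $i$, an inequality that is immediate if $m$ is arrested.

Iterating along at most $C$ pores to a meniscus of the slice, we find $u\ge c\varepsilon-C/y\ge\theta\varepsilon$ on all its wet nodes. Now apply step 3 with $g=\theta\varepsilon$ to all nodes above layer $y+1$. No meniscus in the cut of slice $y'$ can move before slice $y$ is full.

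**5)** *Few slices stay unfilled.* Let $y$ be large and $Z,\lambda\ge1$.

*Outside an event of probability $Ce^{-c\lambda}$, determined by the slices below layer $y$, at most $C\lambda Z^{1-1/M}$ of the $Z$ slices directly below layer $y$ are not full at time $T_y$.*

We may assume $Z\le y$. For $2^j\le Z$, let block $j$ consist of the slices $y'$ with $2^j\le y-y'<2^{j+1}$. Define $\varepsilon_j$ by

$$\varepsilon_j^\alpha=\lambda\,2^{-j/M}(Z/2^j)^{1/4}.$$

Block $j$ contains a cut with all levels below $\varepsilon_j$, except with probability $\exp[-c\lambda^M(Z/2^j)^{M/4}]$. These probabilities sum to at most $Ce^{-c\lambda}$.

Non-full slices have index at least $cy$ by (A), and $\varepsilon_j\ge y^{-1/2}$, so step 4 applies. Every non-full slice of block $j+2$ therefore contains a level at most $\varepsilon_j/\theta$. The number of slices containing such a level is a sum of independent indicators. Its mean is at most $C\sum_j2^j\varepsilon_j^\alpha\le C\lambda Z^{1-1/M}$, because $M\ge2$. Chernoff's bound completes the argument.

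**6)** *Without bottlenecks, wide pores stay arrested.* Fix $\varepsilon$ and call a pore *low* if $\xi\le\varepsilon$. Consider the window of $z\ge C$ slices between layers $y_0$ and $y_1=y_0+z$. Call it *open* if any $M$ consecutive slices in it contain fewer than $M$ low pores, and the whole window contains at most $\theta z$ low pores. A union bound and Markov's inequality give

$${\rm Prob}(\text{not open})\le Cz\varepsilon^{\alpha M}+C\varepsilon^\alpha .\tag{13}$$

The following holds after decreasing $\theta$, which leaves step 4 valid.

*If the window is open and $u\ge-\theta\varepsilon$ on the wet nodes of layer $y_0$ up to time $T_{y_1}$, then no meniscus with $\xi<\theta\varepsilon$ in the upper two thirds of the window moves before $T_{y_1}$.*

Let $G(t)$ be the resistor network formed by all non-low pores of the window, full or not, together with the low pores that are full at time $t$. Contract each of the layers $y_0$ and $y_1$ to a terminal.

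A maximal run of slices that each contain a low pore has fewer than $M$ slices and fewer than $M$ low pores. One of the $M$ disjoint paths therefore crosses it within $G(t)$. All other slices belong to $G(t)$ entirely. Hence both terminals and all wet nodes of the window lie in one component. In it, nodes whose heights differ by at most one are joined by at most $C$ pores.

Let $\Phi\ge0$ be the potential on this component that vanishes on layer $y_0$ and drives a unit current between the terminals. No pore carries more than unit current, so $\Phi$ varies by at most $C$ between nodes at equal or adjacent heights. Since $y-y_0$ slices have conductance at most $C/(y-y_0)$, the potential reaches $c(y-y_0)$ somewhere on layer $y$. At height $y$ we thus have

$$c(y-y_0)-C\le\Phi_i\le Cz .\tag{14}$$

The network $G(t)$ changes only when a low pore fills. If that pore attaches a dead end, $\Phi$ is unchanged on the old nodes. Otherwise the change of $\Phi$ is the potential generated in the old network by a current of at most one between the ends of the pore. By the maximum principle it is bounded by the resistance between these ends, and hence by a constant $C_1$.

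Let $n(t)\le\theta z$ be the number of low pores of the window filled so far, and put

$$g_i=J\,[\Phi_i-C_1n(t)]-\theta\varepsilon ,\qquad J=c\,\varepsilon/z ,$$

with $c$ so small that $J\Phi\le\varepsilon/2$. Then $g$ never increases, and $g\le u$ on layer $y_0$.

At a wet node between the two terminals, $\mathcal Lg$ can differ from zero only because some pores of $G(t)$ are not yet full. Each of them contributes at most $J$. It is not low and carries a meniscus at that node, so it contributes at least $k_m\varepsilon/2\ge J$ to the right side of Eq. (12). Step 3 therefore applies. By Eq. (14), $g\ge\theta\varepsilon$ in the upper two thirds of the window if $\theta$ is small enough.

**7)** *Upper bound on the extent.* Let $C_2$ be a large constant, $C_2\omega\le Z\le H/4$, and $\lambda=(Z/C_2\omega)^{1/3}$. We show that, outside an event of probability $Ce^{-c\lambda}$,

$$b(T_{H-2Z})\ge H-8Z\quad\Longrightarrow\quad b(T_{H-Z})\ge H-2Z .\tag{15}$$

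This implies Eq. (5), for which we may assume $4C_2\le A\le H/\omega$. The premise is trivial for $Z=H/4$, and the conclusion for $Z$ implies the premise for $Z/2$. We halve $Z$ until $2Z\le A\omega$ and sum the failure probabilities.

To prove Eq. (15), put $z=Z/2\lambda$ and $\varepsilon=c_*z^{-1/\alpha M}$, with $c_*$ small. Note that $z\ge\omega$ and $\varepsilon\gg1/H$. By Eq. (2) we can fix $\theta'>0$ so that the smallest level of a slice lies in $(\theta'\varepsilon,\theta\varepsilon/2]$ with probability at least $c\varepsilon^\alpha$. Call such slices *marked*.

Divide the slices between layers $H-2Z$ and $H-Z$ into $\lambda$ groups of $2z$. A group starting at $y_0$ is *successful* if, for some $y_1\in[y_0+z,y_0+2z)$,

- (i) the window between $y_0$ and $y_1$ is open;
- (ii) its top third, without the last slice, contains at least $c\varepsilon^\alpha z$ marked slices;
- (iii) all levels in the cut of slice $y_1$ are below $\theta\theta'\varepsilon$.

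For given $y_1$, (i) and (ii) hold with probability at least $1/2$, by Eq. (13) and because $\varepsilon^\alpha z\to\infty$. Condition (iii) is independent of them and has probability $\asymp1/z$. The events for different $y_1$ are disjoint, since an open window contains no cut of low pores. Each group thus succeeds with probability at least $c$, and all groups fail with probability at most $e^{-c\lambda}$.

The expected number of slices satisfying (iii) is at most $C\lambda$, and (iii) is independent of the slices below. Except with probability $C\lambda e^{-c\lambda}$, the bound of step 5 for $8Z$ slices therefore holds at every such $y_1$.

Take a successful group and write $t_1=T_{y_1}$ and $t_2=T_{y_1+1}$. Suppose that the premise of Eq. (15) holds but its conclusion fails. Then $b<y_0$ up to time $t_2$, and Eq. (9) gives $u\ge-C/H\ge-\theta\varepsilon$ throughout the window.

Use Eq. (10) with $a=\theta\varepsilon$, and let $\zeta$ rise linearly from 0 to 1 across the middle third of the window. Step 6 gives $F(t_1)=0$. By step 4 the marked slices in (ii) are full at time $t_2$, so $F(t_2)\ge c\varepsilon^{\alpha+1}z$. Since $f_i\le2\theta\varepsilon$ in the window, $\dot F\le C\varepsilon^2/z$. The liquid therefore waits at the bottleneck for a time

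$$t_2-t_1\ge c\,\varepsilon^{\alpha-1}z^2 .$$

By Eq. (11), the volume entering the network during this wait is at least

$$c\,\varepsilon^{\alpha-1}z^2/H\ \ge\ c\,z^{1-1/M}(z/\omega)^{1+1/\alpha M}\ \ge\ c\,C_2\,\lambda Z^{1-1/M}.$$

All of it must go into slices up to $y_1$ that were not full at $t_1$. By the premise and step 5, these can hold at most $C\lambda Z^{1-1/M}$. This is a contradiction for large $C_2$.

**8)** *Lower bound on the width.* Take the window of $z=\omega/A$ slices below layer $H$, and $\varepsilon=\omega/H=\omega^{-1/\alpha M}$. By Eq. (13) it is open with probability at least $1-C/A-o(1)$. Equations (9) and (11) give $u\ge-Cz/H=-C\varepsilon/A$ on its bottom layer, so step 6 applies for large $A$.

At time $T_H$, every slice in the upper two thirds of the window with a level below $\theta\varepsilon$ is then not full and contains a meniscus. By the law of large numbers there are two groups of menisci, a distance $z/4$ apart, with sizes

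$$n_1,n_2\ge c\,\varepsilon^\alpha z=c\,\omega^{1-1/M}/A .$$

By Eq. (5) and step 5 with $\lambda=A$ and $Z=A\omega$, the total number of menisci is $n\le CA^2\omega^{1-1/M}$, except with probability $Ce^{-cA^{1/3}}$. The variance satisfies $w^2\ge(n_1n_2/n^2)(z/4)^2$. This proves Eq. (6).

**9)** *Arrest times.* By Eq. (5) and step 5, the following holds with probability at least $1-H^{-2}$. At all times $T_y$ with $H\le y\le2H$, the extent is at most $C\omega\ln^3H$, and at most $n_*=C\omega^{1-1/M}\ln^4H$ slices below $y$ are not full.

For $Cn_*\le d\le H$, the volume entering between $T_y$ and $T_{y+d}$ then lies between $cd-Cn_*$ and $C(d+n_*)$. Equation (11) gives

$$T_{y+d}-T_y\asymp Hd .\tag{16}$$

Together with the bound on the extent, this yields the cutoff in (C).

Let $\mu$ be the minimum, over the slices $H+2,\dots,H+d-1$, of the largest level in the cut. Then ${\rm Prob}(\mu>x)\le\exp(-c\,d\,x^{\alpha M})$, so $\langle\mu^\alpha\rangle\le Cd^{-1/M}$. By step 4, slice $H$ is full at time $T_{H+d}$ unless it contains a level below $C(\mu+1/H)$. This has probability at most $Cd^{-1/M}$. With Eq. (16) we obtain the upper bound in Eq. (8), which in fact holds up to $d=H$.

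For the lower bound, take the window between layers $H-d$ and $H+d$, with $\varepsilon=c_*d^{-1/\alpha M}$. For $d\le c\,\omega$, Eq. (9) ensures the pressure condition of step 6. Condition on $\xi_e<\theta\varepsilon$, an event of probability at least $cd^{-1/M}$. For small $c_*$ the window is still open with probability at least $3/4$.

The argument of the previous paragraphs, applied to slice $H-1$ and the cuts above slice $H$, shows that slice $H-1$ is full at $T_{H+d/2}$ with conditional probability tending to one. The pore $e$ then contains a meniscus, and by step 6 no meniscus in $e$ moves before $T_{H+d}$. Equation (16) gives $\tau\ge cHd$, and rescaling $d$ by a constant proves Eq. (8).

The bounds on the means follow by integrating these tails, since $\tau'\le CH^2$ always holds by (A). This completes the proof of (A)–(C).

The restriction to a finite cross-section is essential, as the following complement shows. Consider the tilted square lattice with $\ln H\le N_x\le H^K$ for a fixed $K$. *There is a $\kappa>0$ such that, with probability tending to one as $H\to\infty$,*

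$$\max_{t\le T_H}W(t)\ge\kappa H .\tag{17}$$

In the proof, constants do not depend on $N_x$ or $\kappa$. Fix $\varepsilon$ so that the fraction $p$ of low pores is small. Divide the lattice into vertical strips with between $B=\ln H$ and $2B$ nodes per row.

Each strip contains $B/2$ disjoint paths of non-low pores from layer 0 to layer $H+1$. Otherwise, by Menger's theorem, a dual path of some length $n\ge B$ would cross the strip with at least half of its pores low. The probability that this happens in any strip is at most $CH^{K+1}\sum_{n\ge B}(6\sqrt p)^n$, which tends to zero.

Suppose that $W\le\kappa H$ up to time $T_H$, with $\kappa\le1/8$. Take $a=\varepsilon$ and $F=\sum_mV_mf(\xi_m)$. Between $T_{H/2}$ and $T_H$, all slices from $H/2$ to $(1-\kappa)H$ fill, and at most $\kappa H$ lower slices can lose volume. By the law of large numbers, $F$ grows by at least $(c-C\kappa)N_xH$.

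To bound this growth from above, consider the dissipation

$$\mathcal D=\sum_{ij\ {\rm full}}k_{ij}(u_i-u_j)^2+\sum_mq_m(\xi_m-u_{i(m)})=\sum_mq_m(\xi_m+s_0),$$

where the second equality follows from Eq. (4). Its integral up to time $T_H$ is at most $CN_xH$.

Follow each of the disjoint paths to its first non-full pore, starting from its last previous visit to layer $b$. In every strip at least $B/4$ of these segments have length at most $C\kappa H$, and at their ends $f_i\le(\xi_m-u_i)_+$. Apply the Cauchy–Schwarz inequality along these segments, and then laterally along the full slice $b-1$. This gives

$$\sum_{i\in\text{layer }b}f_i^2\le C(\kappa H+B^2)\,\mathcal D .$$

Write $x=b-y$ for the depth below layer $b$. Hardy's inequality [12] states that $\sum_x x^{-2}(a_1+\dots+a_x)^2\le4\sum_x a_x^2$. Applied along the straight lines descending from layer $b$, it yields $\sum_{x\ge\kappa H/2}f_i^2/x^2\le C\mathcal D$ for large $H$.

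At each instant use Eq. (10) with $\zeta=1$ for $x\le\kappa H$, with $\zeta=0$ for $x\ge H/4$, and with $\zeta$ linear in $\ln x$ in between. All menisci sit where $\zeta=1$, so

$$\dot F\le C\mathcal D/\ln^2(1/\kappa).$$

The growth of $F$ is thus at most $CN_xH/\ln^2(1/\kappa)$. For small $\kappa$ this contradicts the lower bound, which proves Eq. (17).

In conclusion, we have derived the roughening exponent and the arrest time exponents from the equations of the pore network model, for arbitrary finite cross-sections. Rare bottlenecks lower the suction at the front and release arrested menisci much earlier than a mean field estimate suggests. The result is a family of universality classes labeled by $\alpha M$. For the square lattice with uniform radii, $\beta=N_x/(2N_x+1)$. The scaling of Ref. [5] is the limit $M\to\infty$ of this family, and Eq. (17) supports it for wide samples such as the Vycor monoliths.

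Equation (17) concerns only the largest extent reached, and we have not treated lateral sizes that diverge more slowly than $\ln H$. The asymptotic regime also requires $H^{1/(\alpha M+1)}\gg1$. Existing simulations with $N_x\ge8$ do not satisfy this, so their fitted exponents do not test Eq. (7). Narrow lattices or microfluidic networks are better suited: for $N_x=1$ and $N_x=2$ the exponents are $1/3$ and $2/5$.
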